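\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Formula for\\ Wyner's Lossy Common Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wyner's lossy common information (CI) is the least rate on the shared branch of the Gray-Wyner network that is compatible with the minimum sum rate at given distortions. Viswanatha, Akyol and Rose found a single letter formula for it. We derive both directions of their theorem from one chain rule identity, for arbitrary alphabets and under the attainment assumption with which they stated it. The proof needs no second description of the Gray-Wyner region, no conditional rate-distortion theory and no Kuhn-Tucker conditions. A single compactness argument then removes the assumption for a class that includes all finite alphabets, countable alphabets under Hamming distortion and vector sources under squared error. An example shows that the assumption cannot be removed for every distortion measure. In the remaining cases the same identity gives the formula in limiting form.
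\end{abstract}

\section{Introduction}

How much information two dependent random variables $X$ and $Y$ have in common is an old question with two classical answers. G\'acs and K\"orner \cite{GK} measured what can be extracted from each variable separately. Wyner \cite{Wyner} measured what is needed to make the two independent, and defined the common information (CI) as
\begin{equation}
C_W(X,Y)=\inf_{X\leftrightarrow U\leftrightarrow Y} I(X,Y;U).\label{eq:wyner}
\end{equation}
For finite alphabets he identified (\ref{eq:wyner}) with the smallest shared rate in the lossless Gray-Wyner network \cite{GW} at total rate $H(X,Y)$.

Viswanatha, Akyol and Rose \cite[Theorem 1]{VAR} extended this result to lossy coding. In their formula, $U$ makes the two components of a rate-distortion optimal reconstruction independent, and it depends on the source only through that reconstruction. Our objective is a simpler proof of this theorem.

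Like the earlier proofs, ours starts from the Gray-Wyner theorem. We expand one sum of three mutual informations in two ways. The first expansion is the Gray-Wyner sum rate plus a nonnegative term, which can be made zero at no cost. The second is the rate of the joint reconstruction plus two nonnegative terms, which vanish exactly when the two Markov conditions of the theorem hold. Achievability and converse are both read off this identity. So are the further Markov conditions that \cite{VAR} obtains from a Lagrangian analysis.

The Gray-Wyner region is a closure, so one must also ask whether its points are attained by joint distributions. The theorem in \cite{VAR} is stated under the assumption that the relevant points are, and a continuity analysis is offered for the general setting. We replace that analysis by one observation: all the rates and distortions are integrals of lower semicontinuous functions against the law of the posterior given $U$, and these laws form a compact set.

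Section \ref{sec:prior} recalls the Gray-Wyner theorem and the earlier proofs. Section \ref{sec:main} contains the new proof, followed by an example showing that some hypothesis is necessary. Appendix A gives the limiting form of the result, and Appendix B proves the Gray-Wyner theorem on general alphabets for completeness.

\section{Prior Results}\label{sec:prior}

\subsection{The Gray-Wyner Network}

All alphabets are standard Borel spaces, and the distortion measures $d_X$ and $d_Y$ are measurable and nonnegative. We abbreviate
\[
Z=(X,Y),\qquad \hat Z=(\hat X,\hat Y).
\]
A \emph{joint distribution} always means a law of $(Z,\hat Z,U)$, with an arbitrary alphabet for $U$, under which $Z$ has the source law $P_Z$.

The encoder maps $n$ independent copies $Z^n$ of $Z$ to indices $S_0,S_1,S_2$, which take $M_0,M_1,M_2$ values. One decoder computes $\hat X^n$ from $(S_0,S_1)$ and the other computes $\hat Y^n$ from $(S_0,S_2)$. The region $\mathcal R_{GW}(D_1,D_2)$ consists of the triples $(R_0,R_1,R_2)$ such that, for every $\epsilon>0$, some code has $M_j\le 2^{n(R_j+\epsilon)}$ and expected average distortions at most $D_1+\epsilon$ and $D_2+\epsilon$.

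The Gray-Wyner theorem \cite{GW}, in the form used in \cite{VAR}, concerns the five inequalities
\begin{gather}
I(Z;U)\le R_0,\quad I(X;\hat X|U)\le R_1,\quad I(Y;\hat Y|U)\le R_2,\nonumber\\
E\,d_X(X,\hat X)\le D_1,\qquad E\,d_Y(Y,\hat Y)\le D_2.\label{eq:gw}
\end{gather}
It states that $(R_0,R_1,R_2)\in\mathcal R_{GW}(D_1,D_2)$ if and only if, for every $\epsilon>0$, some joint distribution satisfies (\ref{eq:gw}) \emph{within $\epsilon$}, that is, with $\epsilon$ added to each right side.

\subsection{Earlier Proofs}

The proof in \cite{VAR} passes to a second description of the Gray-Wyner region, due to Venkataramani, Kramer and Goyal \cite{VKG}. A footnote there points out that (\ref{eq:gw}) could be used instead, at the price of two extra Markov conditions to be removed by the Kuhn-Tucker conditions. The closure is treated in \cite[Appendix A]{VAR} through two relaxed problems, convexity in three slack parameters, Pinsker's inequality and a continuity argument from \cite{Wyner}.

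Xu, Liu and Chen \cite[Section IV-A]{XLC} first express the lossy CI through conditional rate-distortion functions, and then show separately that their expression equals that of \cite{VAR}. Stylianou, Charalambous and van Schuppen \cite[Theorem 5]{SCS} give a shorter derivation of the conditions for minimum sum rate. It uses Gray's bounds on conditional rate-distortion functions \cite{Gray73} and the test channels that achieve those functions. These two works are the closest to our proof of Theorem \ref{thm:main}, in which one identity takes the place of the intermediate optimization problems and their equality conditions.

Several of our ingredients are borrowed. The right side of identity (\ref{eq:id}) is the sum rate expression of \cite{VKG}, and the product form (\ref{eq:prod}) is standard \cite{XLC,ZTM}. Representing a variable by the law of its posterior goes back to Blackwell \cite{Blackwell}. It was applied to Wyner's CI by Witsenhausen \cite{Wits}, and to existence questions in optimal transport in \cite{BBP}. For the ordinary rate-distortion problem, attainment is proved by compactness in \cite{Csiszar} and by one-point compactification in \cite{Zou}.

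\subsection{Standard Facts}

Conditional mutual information is nonnegative, vanishes exactly under conditional independence, and obeys the chain rule as an identity in $[0,\infty]$ \cite{GrayBook}.

Lemma \ref{lem:closed} also uses the following facts about a compact metric space $K$. The probability measures on $K$ form a compact metrizable space under weak convergence. If $g:K\to[0,\infty]$ is lower semicontinuous (lsc), then so is $\mu\mapsto\int g\,d\mu$ \cite{Bill}. The relative entropy $D(\mu\|\nu)$ is lsc in the pair $(\mu,\nu)$ \cite{Posner}.

\section{Wyner's Lossy Common Information}\label{sec:main}

\subsection{Definition}

Let $R^*=R_{X,Y}(D_1,D_2)$ be the infimum of $I(Z;\hat Z)$ under the two distortion constraints in (\ref{eq:gw}). We take $R^*$ to be finite, so that the \emph{Pangloss plane} $R_0+R_1+R_2=R^*$ is defined. An encoder $P(\hat Z|Z)$ that attains the infimum is called \emph{RD-optimal}.

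The lossy CI $C_W(X,Y;D_1,D_2)$, written $C_W$ below, is the infimum of the rates $R_0$ with the following property \cite{VAR,XLC}: for every $\epsilon>0$, some $(R_0,R_1,R_2)\in\mathcal R_{GW}(D_1,D_2)$ has sum at most $R^*+\epsilon$.

Since the region is closed, $R_0$ has this property exactly when it is the first coordinate of a point of the region on the Pangloss plane. (Take a limit point of $(R_1,R_2)$ as $\epsilon\to0$, and raise $R_1$ if the sum falls short.) These \emph{Pangloss points} form a compact set. It contains $(R^*,0,0)$, as we see by taking $U=\hat Z$ with nearly optimal encoders. Hence some Pangloss point has $R_0=C_W$.

\subsection{Single Letter Characterization}

The theorem is stated in \cite{VAR} under the following assumption, with equality required in (\ref{eq:gw}). Inequality is enough for us, and Lemma \ref{lem:closed} will show that the assumption is automatic for the usual distortion measures.
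\begin{itemize}
\item[(A)] Every Pangloss point satisfies (\ref{eq:gw}) for some joint distribution.
\end{itemize}
Call a joint distribution \emph{admissible} if $P(\hat Z|Z)$ is RD-optimal and
\begin{equation}
\hat X\leftrightarrow U\leftrightarrow\hat Y,\qquad (X,Y)\leftrightarrow(\hat X,\hat Y)\leftrightarrow U.\label{eq:markov}
\end{equation}

\begin{thm}[Viswanatha, Akyol and Rose]\label{thm:main}
Under (A),
\begin{equation}
C_W(X,Y;D_1,D_2)=\min I(X,Y;U),\label{eq:main}
\end{equation}
where the minimum is over all admissible joint distributions.
\end{thm}

\begin{rem}
The alphabets are arbitrary, and the RD-optimal encoder need not be unique. That the minimum is attained is part of the conclusion.
\end{rem}

\begin{proof}
For any joint distribution, put
\begin{align*}
\Sigma&=I(Z;U)+I(X;\hat X|U)+I(Y;\hat Y|U),\\
G&=I(Y;\hat X|X,U)+I(X,\hat X;\hat Y|Y,U).
\end{align*}
The chain rule gives
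\begin{align}
\Sigma+G&=I(Z;U)+I(Z;\hat X|U)+I(Z,\hat X;\hat Y|U)\nonumber\\
&=I(Z;U,\hat X,\hat Y)+I(\hat X;\hat Y|U)\nonumber\\
&=I(Z;\hat Z)+I(Z;U|\hat Z)+I(\hat X;\hat Y|U).\label{eq:id}
\end{align}

\textbf{\textit{Achievability}}: For an admissible distribution the right side of (\ref{eq:id}) is $R^*$, so $\Sigma\le R^*$. The three terms of $\Sigma$ form a point of $\mathcal R_{GW}(D_1,D_2)$. Therefore $C_W\le I(Z;U)$.

\textbf{\textit{Converse}}: By (A), some joint distribution satisfies (\ref{eq:gw}) at a Pangloss point with $R_0=C_W$. Replace it by
\begin{equation}
P(Z,U)\,P(\hat X|X,U)\,P(\hat Y|Y,U).\label{eq:prod}
\end{equation}
The laws of $(Z,U)$, $(X,\hat X,U)$ and $(Y,\hat Y,U)$ are unchanged, so (\ref{eq:gw}) still holds, and now $G=0$. Thus the left side of (\ref{eq:id}) is at most $R^*$. On the right side, $I(Z;\hat Z)\ge R^*$ because the distortion constraints are met. Hence $I(Z;\hat Z)=R^*$ and the other two terms vanish. The distribution is therefore admissible, and $I(Z;U)\le R_0=C_W$.
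\end{proof}

The three Markov conditions of \cite[Corollary 1]{VAR} also follow. They hold for all admissible distributions, whether or not these attain the minimum.

\begin{cor}
Every admissible distribution has the form (\ref{eq:prod}). In particular, $\hat X\leftrightarrow(X,Y,U)\leftrightarrow\hat Y$, $\hat X\leftrightarrow(X,U)\leftrightarrow Y$ and $\hat Y\leftrightarrow(Y,U)\leftrightarrow X$.
\end{cor}

\begin{proof}
Passing to (\ref{eq:prod}) preserves $\Sigma$ and the distortions, so (\ref{eq:id}) for the new distribution gives $\Sigma\ge R^*$. For the original one it gives $\Sigma+G=R^*$. Hence $G=0$, which is the factorization (\ref{eq:prod}).
\end{proof}

We next dispense with (A). The general setting in \cite{VAR} is argued for discrete variables and said to extend to well-behaved continuous ones. We use the following precise condition, which places no restriction on the source law.

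\begin{defn}\label{def:reg}
The measure $d_X$ is \emph{regular} if its two alphabets are locally compact separable metric spaces, $d_X$ is lsc, and there is a letter $\hat x_0$ such that
\begin{equation}
\liminf_{k\to\infty} d_X(x_k,\hat x_k)\ge d_X(x,\hat x_0)\label{eq:reg}
\end{equation}
whenever $x_k\to x$ and $\hat x_k$ eventually leaves every compact set. Regularity of $d_Y$ is defined likewise.
\end{defn}

Condition (\ref{eq:reg}) is void for a compact reconstruction alphabet, so every distortion measure on finite alphabets is regular. So is Hamming distortion on a countable alphabet. So is every lsc difference distortion on $\mathbb R^m$ that tends to its supremum at infinity, such as squared error.

\begin{lem}\label{lem:closed}
Let $d_X$ and $d_Y$ be regular. If (\ref{eq:gw}) can be satisfied within every $\epsilon>0$, then it can be satisfied exactly. Consequently (A) and (\ref{eq:main}) hold.
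\end{lem}

\begin{proof}
Suppose first that the four alphabets are compact. Let $\mathcal M$ be the compact space of all laws $\mu$ of $(Z,\hat Z)$. The five functions
\begin{gather*}
D(\mu_Z\|P_Z),\quad D(\mu_{X\hat X}\|\mu_X\mu_{\hat X}),\quad D(\mu_{Y\hat Y}\|\mu_Y\mu_{\hat Y}),\\
\textstyle\int d_X\,d\mu,\qquad \int d_Y\,d\mu
\end{gather*}
are nonnegative and lsc on $\mathcal M$. Given a joint distribution, let $\pi$ be the law of the posterior $P(Z,\hat Z|U)$, a random element of $\mathcal M$. The left sides of (\ref{eq:gw}) are the integrals of these five functions against $\pi$, and
\begin{equation}
\textstyle\int\mu_Z\,\pi(d\mu)=P_Z.\label{eq:bary}
\end{equation}
Conversely, every probability measure $\pi$ on $\mathcal M$ that satisfies (\ref{eq:bary}) arises in this way: draw $U$ from $\pi$, then draw $(Z,\hat Z)$ from $U$.

Condition (\ref{eq:bary}) is closed under weak convergence, so these $\pi$ form a compact set, on which the five integrals are lsc. Those that satisfy (\ref{eq:gw}) within $\epsilon$ therefore form a nonempty compact set, which shrinks as $\epsilon\downarrow0$. Any $\pi$ in the intersection satisfies (\ref{eq:gw}) exactly.

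In general, adjoin a point $\infty$ to each noncompact alphabet. Set $d_X(\infty,\cdot)=0$ and $d_X(x,\infty)=d_X(x,\hat x_0)$ for $x\ne\infty$, and extend $d_Y$ likewise. The extensions are lsc by (\ref{eq:reg}), so (\ref{eq:gw}) can be satisfied exactly on the enlarged alphabets. The source letters $\infty$ have probability zero. Replacing the reconstruction letters $\infty$ by $\hat x_0$ and $\hat y_0$ preserves the distortions and, by data processing, increases no mutual information in (\ref{eq:gw}).
\end{proof}

\subsection{An Example Where the Formula Fails}\label{sub:ex}

The last lemma of \cite[Appendix A]{VAR} asserts the formula whenever an RD-optimal encoder exists. Without a condition on the distortion measures this is false, even for discrete alphabets and bounded distortions.

Let $X=Y$ be a fair bit, let $d_X$ be Hamming distortion on $\{0,1\}$, and let $\hat Y$ take values in $\{0,1,2,\ldots\}$, with
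\[
d_Y(y,k)=\begin{cases}\mathbf 1_{y\ne k}&\text{if }k\le1,\\ 1/k&\text{if }k\ge2.\end{cases}
\]
At $D_1=D_2=0$ the only encoder that meets the constraints is $\hat X=\hat Y=X$. It is RD-optimal, and $R^*=1$ bit. The chain $\hat X\leftrightarrow U\leftrightarrow\hat Y$ forces $H(X|U)=0$, so the right side of (\ref{eq:main}) is $1$.

On the other hand, we may send $X^n$ on the first private branch and let the second decoder always output a fixed $k\ge\max\{2,1/\epsilon\}$. This shows that $(0,1,0)\in\mathcal R_{GW}(0,0)$, so $C_W=0$.

\section{Conclusion}

The single letter formula for Wyner's lossy CI, and the structure of the distributions that appear in it, follow from the Gray-Wyner theorem and identity (\ref{eq:id}). The only analytic question is whether the closure in the Gray-Wyner theorem is needed. For regular distortion measures it is not, by compactness. For other measures it may be, and the formula can then fail unless it is read as a limit.

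\section*{Appendix A: The Limiting Form for the General Setting}

Here we assume neither (A), nor regularity, nor the existence of an RD-optimal encoder. We keep only the premise behind the definition of $C_W$ in \cite{VAR}, that $R^*$ is the minimum sum rate. Let $C(\epsilon)$ be the infimum of $I(Z;U)$ over the joint distributions with
\begin{gather}
I(Z;\hat Z)\le R^*+\epsilon,\quad I(Z;U|\hat Z)\le\epsilon,\quad I(\hat X;\hat Y|U)\le\epsilon,\nonumber\\
E\,d_X(X,\hat X)\le D_1+\epsilon,\quad E\,d_Y(Y,\hat Y)\le D_2+\epsilon.\label{eq:relax}
\end{gather}

\begin{lem}\label{lem:limit}
If $R^*$ is the least sum rate in $\mathcal R_{GW}(D_1,D_2)$, then $C_W=\lim_{\epsilon\downarrow0}C(\epsilon)$.
\end{lem}

\begin{proof}
As $\delta\downarrow0$, $r(\delta)=R_{X,Y}(D_1+\delta,D_2+\delta)$ increases to some $r\le R^*$. Taking $U=\hat Z$ shows that $(r,0,0)$ lies in the region, so $r=R^*$.

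At a Pangloss point with $R_0=C_W$, satisfy (\ref{eq:gw}) within $\delta$ by a distribution of the form (\ref{eq:prod}). The right side of (\ref{eq:id}) is at most $R^*+3\delta$, and its first term is at least $r(\delta)$. For fixed $\epsilon$ and all small $\delta$, the conditions (\ref{eq:relax}) therefore hold, and $C(\epsilon)\le C_W+\delta$. Hence $C(\epsilon)$ increases to a limit $c\le C_W$ as $\epsilon\downarrow0$.

Conversely, for each $\epsilon$ choose a distribution that satisfies (\ref{eq:relax}) and has $I(Z;U)\le c+\epsilon$. By (\ref{eq:id}), $\Sigma\le R^*+3\epsilon$. The triple of terms of $\Sigma$ thus has a limit point as $\epsilon\downarrow0$. This point lies in $\mathcal R_{GW}(D_1,D_2)$, has sum at most $R^*$, and has first coordinate at most $c$. Hence $C_W\le c$.
\end{proof}

\begin{rem}
$C(\epsilon)$ is the lower bound of \cite[Appendix A]{VAR} with slack added to the distortions. The example of Section \ref{sub:ex} shows that this slack is needed in general. It can be omitted if $R_{X,Y}(D_1',D_2')<\infty$ for some $D_1'<D_1$ and $D_2'<D_2$. To see this, time-share the distribution in the second paragraph of the proof with a fixed finite rate encoder for $(D_1',D_2')$, used with probability $O(\delta)$, and record the choice in $U$. The distortions return to at most $D_1$ and $D_2$, and the rates grow by $O(\delta)$. The auxiliary upper bound of \cite[Appendix A]{VAR}, which keeps (\ref{eq:markov}) exact, is not needed here, and we make no claim about it when (A) fails.
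\end{rem}

\section*{Appendix B: The Gray-Wyner Theorem on General Alphabets}

As noted in \cite{XLC}, the proof in \cite{GW} is written for discrete sources. We include a general proof under the usual hypothesis of that theorem, namely that $E\,d_X(X,a)$ and $E\,d_Y(Y,b)$ are finite for some letters $a$ and $b$. Nothing in this appendix is new. The encoder uses rejection sampling, in the spirit of \cite{HJMR}, and a related construction appears in \cite{LEG}.

\textbf{\textit{Converse}}: Given a code, put $U_i=(S_0,Z^{i-1})$. Since the source is memoryless and $\hat X_i$ is a function of $(S_0,S_1)$,
\begin{align*}
\log M_0&\ge I(Z^n;S_0)=\textstyle\sum_i I(Z_i;U_i),\\
\log M_1&\ge I(Z^n;S_1|S_0)=\textstyle\sum_i I(Z_i;S_1|U_i)\\
&\ge\textstyle\sum_i I(X_i;\hat X_i|U_i),
\end{align*}
and similarly for $M_2$. Let $T$ be an independent uniform index in $\{1,\ldots,n\}$. Then $(Z_T,\hat Z_T)$ and $U=(T,U_T)$ satisfy (\ref{eq:gw}) within $\epsilon$.

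\textbf{\textit{Achievability}}: We first describe a selection rule. Let a law $\nu$ have density $f$ with respect to a law $\lambda$, let $L>0$, and put $p=\nu(f\le L)$. Given $M$ independent draws from $\lambda$, mark each draw $w$ independently with probability $\mathbf 1_{f(w)\le L}\,f(w)/L$. With probability $p$, output the first marked draw if there is one. In all other cases declare failure. Each draw is marked with probability $p/L$, so the output has the sub-probability law
\begin{equation}
\bigl(1-(1-p/L)^M\bigr)\,\nu(\,\cdot\cap\{f\le L\})\le\nu,\label{eq:dom}
\end{equation}
and the probability of failure is
\begin{equation}
1-p+p(1-p/L)^M\le\nu(f>L)+L/M.\label{eq:fail}
\end{equation}

The achievable tuples $(R_0,R_1,R_2,D_1,D_2)$ form a closed set, so it suffices to treat a distribution $P$ that satisfies (\ref{eq:gw}) exactly. Put $L_j=2^{n(R_j+\epsilon/3)}$ and $N_j=\lceil2^{n(R_j+\epsilon/2)}\rceil$. Draw $N_0$ words from $P^n(U)$. For each of them, draw $N_1$ words from $P^n(\hat X|U)$ and $N_2$ words from $P^n(\hat Y|U)$.

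The encoder selects $U^n$ by the rule above, with $\nu=P^n(U|Z)$ and $L=L_0$. Among the words attached to $U^n$, it selects $\hat X^n$ with $\nu=P^n(\hat X|X,U)$ and $L=L_1$, and $\hat Y^n$ with $\nu=P^n(\hat Y|Y,U)$ and $L=L_2$. It sends the three indices. If any selection fails, it sends one extra value of $S_0$, and the decoders output $a$ and $b$ throughout.

By (\ref{eq:dom}), the laws of $(Z^n,U^n)$, $(X^n,\hat X^n)$ and $(Y^n,\hat Y^n)$ on successful selection are dominated by their laws under $P^n$. Under $P^n$, each $\log f$ is a sum of $n$ independent, identically distributed, integrable terms with mean at most $R_j$. By (\ref{eq:fail}) and the law of large numbers, the probability of failure tends to zero.

Let $\Delta_X=\frac1n\sum_i d_X(X_i,\hat X_i)$. Then $E(\Delta_X-D_1)^+\to0$. On success this follows from domination and the $L^1$ law of large numbers. On failure it follows because $\frac1n\sum_i d_X(X_i,a)$ converges in $L^1$ and the event has vanishing probability. The same holds for $Y$. For large $n$, some realization of the codebook and the encoder's coins therefore has $E(\Delta_X-D_1)^++E(\Delta_Y-D_2)^+\le\epsilon$, and this is the required code. \hfill$\square$

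\end{document}
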